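\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\fm{{\mathfrak m}}

\title[Sextic double solids and Fermat's method]
{Rational points on sextic double solids\\ by Fermat's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cheltsov and Tschinkel that, in
characteristic zero, rational points are potentially dense on the members of a
codimension-3 family of smooth sextic double solids.
\end{abstract}

\maketitle

\section{Introduction}

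Throughout, $k$ is a field of characteristic zero, with algebraic closure
$\bar k$. Rational points on a $k$-variety $X$ are called {\em potentially dense}
if $X(k')$ is Zariski dense for some finite extension $k'$ of $k$. The following
is expected, see \cite{HT}:

\begin{conj}
Rational points are potentially dense on every smooth Fano variety over $k$.
\end{conj}

For threefolds over number fields, classical unirationality constructions and the
results of \cite{HT,BT} leave a single family: the {\em sextic double solids},
i.e., double covers $X\to\bP^3$ branched over a smooth sextic surface $S$.
Singular branch surfaces were studied in \cite{CP}. Smooth examples were found
recently by Cheltsov and Tschinkel \cite[Theorem~2]{CT}. We reprove their theorem
in the following form, which also specifies the field extension.

\begin{theo}
\label{thm:main}
The smooth sextic double solids whose branch surface contains a line form an
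irreducible subvariety of codimension $3$ in moduli. On a dense open subset of
it, defined over $\bQ$, every member $X$ over a field $k$ of characteristic zero
has potentially dense rational points. More precisely, $X(k')$ is Zariski dense
as soon as the line is defined over $k'\supseteq k$.
\end{theo}

The proof in \cite{CT} dominates $X$ by a threefold fibered in curves of genus
one. After a base change, this fibration has two sections with nontorsion
difference, and density is deduced from \cite{BT}. The relevant criterion,
\cite[Proposition~2.2]{BT}, is proved over number fields by a complex-analytic
argument followed by Merel's theorem or a specialization theorem.

We work instead with one plane at a time. It suffices to find infinitely many
planes in $\bP^3$ whose preimages in $X$ have dense rational points. Over number
fields, the preimage of a tangent plane to $S$ has {\em potentially} dense
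rational points by \cite[Proposition~3.1]{BT}, but the field extension depends on
the plane. We show that no extension is needed at almost all rational points of
the line. The proof applies Fermat's recipe for making a quartic polynomial a
square, and comes down to the fact that the powers of $9$ are distinct. It uses
no theory of elliptic curves, and it is the same over all fields of characteristic
zero.

\begin{exam}[{\cite[Example~3]{CT}}]
\label{exam:main}
The $\bQ$-points are Zariski dense on
$$
x_5^2=x_1^6+x_1x_2^5+x_3^6-x_4^6.
$$
\end{exam}

The geometric input comes from \cite{CT}: the use of lines tangent to $S$ along a
curve, the triple tangency condition, and, for curves other than lines, the appeal
to Tsen's theorem. Our contribution is to replace the elliptic threefold and its
arithmetic by Lemma~\ref{lemm:fermat} and Proposition~\ref{prop:plane}; for the
origins of the lemma, see Remark~\ref{rema:credit}.

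In Section~\ref{sect:construct} we prove a density criterion, which includes
\cite[Theorem~5]{CT} on branch surfaces containing a curve of genus at most one.
In Section~\ref{sect:65} we verify Example~\ref{exam:main} and count moduli.

\

\noindent
{\bf AI disclosure:} This note was written by an AI model. No step relies on
computer algebra.

\section{The construction}
\label{sect:construct}

Fix a sextic form $f\in k[x_1,\dots,x_4]$ such that $S=\{f=0\}$ is smooth, and let
$$
\pi\colon X=\{x_5^2=f(x_1,x_2,x_3,x_4)\}\subset\bP(1,1,1,1,3)\longrightarrow\bP^3
$$
be the double cover. Since $X$ is a geometrically irreducible threefold, $X(k)$ is
dense in $X$ as soon as $\pi(X(k))$ is dense in $\bP^3$. The latter set consists
of the $k$-points at which $f$ is a square. On a line tangent to $S$, the sextic
$f$ is a square times a quartic, so we begin with quartics.

\begin{lemm}
\label{lemm:fermat}
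Let $(R,\fm)$ be a local domain containing $\bQ$, and let $q$ be a polynomial over
$R$ of degree at most $4$. Assume that $q(0)=r^2$ with $0\ne r\in\fm$, and that
$q'(0)$ is a unit. Then $q(u)$ is a square in $R$ for infinitely many $u\in R$.
\end{lemm}

\begin{proof}
All congruences are modulo $\fm$. Suppose that $q(u)=v^2$, with $u,v\in\fm$ and
$v\ne0$. Then $q'(u)\equiv q'(0)$ is a unit. Put $h=4v^2/q'(u)$. By Taylor's
formula,
$$
q(u+hT)=v^2\,(1+4T+c_2T^2+c_3T^3+c_4T^4),
$$
where $c_i\in\fm$, because $h^i/v^2\in\fm$ for $i\ge2$. With
$b=c_2/2-2\equiv-2$, the expression in parentheses equals
$$
(1+2T+bT^2)^2+T^3\big((c_3-4b)-(b^2-c_4)T\big).
$$
Here $b^2-c_4\equiv4$ is a unit, and the second summand vanishes at
$$
t=\frac{c_3-4b}{b^2-c_4}\equiv2.
$$
We obtain a new solution
$$
\big(u+ht,\ v\,(1+2t+bt^2)\big),\qquad\text{where}\quad 1+2t+bt^2\equiv-3.
$$
Again both entries lie in $\fm$, and the second is nonzero. Starting from $(0,r)$
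and iterating, we find $u_n,\varepsilon_n\in R$ with
$$
q(u_n)=r^2\varepsilon_n^2,\qquad \varepsilon_n^2\equiv9^n.
$$
As $R/\fm$ has characteristic zero, the values $q(u_n)$ are pairwise distinct,
and hence so are the $u_n$.
\end{proof}

\begin{prop}
\label{prop:plane}
Let $g=g_2+g_3+\dots+g_6\in k[x,y]$, with $g_i$ homogeneous of degree $i$. Assume
that:
\begin{enumerate}
\item the quadratic form $g_2$ is nondegenerate and does not divide $g_3$;
\item the conic $\{r^2=g_2(x,y)\}\subset\bP^2$ has a $k$-point.
\end{enumerate}
Then the set $\Sigma\subset k^2$ on which $g$ takes square values is Zariski dense.
\end{prop}

\begin{proof}
The conic is isomorphic to $\bP^1$, so the affine cone $Q\subset\bA^3_{x,y,r}$
over it is integral, and $Q(k)$ is dense. By (1), there is a closed point of $Q$
at which $r=g_2=0$ and $g_3\ne0$. Let $R\supset k[x,y]$ be its local ring. Then
$$
g(ux,uy)=u^2q(u),\qquad q(u)=g_2+g_3u+\dots+g_6u^4\in R[u],
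$$
and Lemma~\ref{lemm:fermat} applies to $q$. Thus there are infinitely many
$u_n\in R$ with $g(u_nx,u_ny)=w_n^2$ for some $w_n\in R$.

Let $F\in k[x,y]$ vanish on $\Sigma$. At each $k$-point of $Q$ where $u_n$ and
$w_n$ are regular, the value of $(u_nx,u_ny)$ lies in $\Sigma$. These points are
dense, so $F(u_nx,u_ny)=0$ in $R$. The polynomial $F(ux,uy)\in R[u]$ therefore has
infinitely many roots in the domain $R$, and is zero. Setting $u=1$ gives $F=0$.
\end{proof}

We apply this to tangent planes. For $p\in S$, choose a vector representing $p$,
denoted by the same letter, and vectors $e_1,e_2$ which together with it span the
tangent plane $T_p(S)$. Then
\begin{equation}
\label{eqn:g}
g(x,y):=f(p+xe_1+ye_2)=g_2+g_3+\dots+g_6.
\end{equation}
Call $p$ {\em simple} if $g$ satisfies condition (1) of
Proposition~\ref{prop:plane}. Geometrically, this means that $T_p(S)\cap S$ has a
node at $p$, and that some line over $\bar k$ meets $S$ at $p$ with multiplicity
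exactly $3$. In particular, it does not depend on the choices.

Simplicity is an open condition on the pair $(S,p)$. Indeed, the tangent planes
form a bundle, so locally we may choose $p,e_1,e_2$ to be regular functions of the
pair. Condition (1) then says that the discriminant of $g_2$ is nonzero and that
the cubic forms $xg_2$, $yg_2$, $g_3$ are linearly independent.

\begin{theo}[{cf. \cite[Theorem~5]{CT}}]
\label{thm:curve}
Let $C\subset S$ be a geometrically integral curve over $k$ passing through a
simple point of $S(\bar k)$.
\begin{enumerate}
\item If $C$ is a line, then $X(k)$ is Zariski dense.
\item If $C$ has geometric genus at most one, then rational points on $X$ are
potentially dense.
\end{enumerate}
\end{theo}

\begin{proof}
By openness, all but finitely many points of $C$ are simple.

Let $C$ be a line, let $p\in C(k)$ be simple, and form \eqref{eqn:g} over $k$.
Since $C\subset T_p(S)\cap S$, the polynomial $g$ vanishes on a $k$-rational line
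through the origin. Hence so does $g_2$, and the conic $r^2=g_2$ has a $k$-point
with $r=0$. By Proposition~\ref{prop:plane}, the closure of $\pi(X(k))$ contains
the plane $T_p(S)$. There are infinitely many such $p$. They give infinitely many
planes, because a plane section of $S$ has only finitely many nodes. Thus
$\pi(X(k))$ is dense in $\bP^3$, which proves (1).

Assertion (2) is not needed for Theorem~\ref{thm:main}. To prove it, form
\eqref{eqn:g} at the generic point of $C$, so that $r^2=g_2$ is a conic over
$k(C)$. By Tsen's theorem, every conic over $\bar k(C)$ has a rational point, so
ours has a point over $k'(C)$ for some finite extension $k'/k$. Enlarging $k'$, we
may assume that $C(k')$ is infinite. This is clear in genus zero; in genus one it
holds because every elliptic curve over $\bar k$ has a point of infinite order
\cite[Theorem~10.1]{FJ}. At all but finitely many $p\in C(k')$, the chosen vectors
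specialize to vectors spanning $T_p(S)$, and the point of the conic specializes to
a $k'$-point. Proposition~\ref{prop:plane} now applies over $k'$ at infinitely many
simple points, and we finish as for a line.
\end{proof}

\begin{rema}
\label{rema:credit}
The step iterated in Lemma~\ref{lemm:fermat} is due to Fermat, see
\cite[Chapter~XXII]{Dickson}. When $v^2=q(u)$ has genus one, it is multiplication
by $-3$, with a ramification point as the origin. The lemma is thus an explicit
form of the principle of salient ramification in \cite[Section~2]{BT}. Self-maps
of this kind are a familiar source of rational points, see, e.g., \cite{vL}, and
their behavior near a fixed point is used to prove density in \cite{ABR}. The
proofs above rely on none of these works.
\end{rema}

\section{Sixty-five}
\label{sect:65}

It remains to exhibit one line with a simple point, and to show that sextics
containing a line depend on $65$ moduli.

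\begin{proof}[Verification of Example~\ref{exam:main}]
The partial derivatives of $f=x_1^6+x_1x_2^5+x_3^6-x_4^6$ are
$$
6x_1^5+x_2^5,\quad 5x_1x_2^4,\quad 6x_3^5,\quad -6x_4^5.
$$
They vanish simultaneously only at the origin, so $S$ is smooth. It contains the
line $\{x_1=0,\ x_3=x_4\}$, which passes through $p=(0,1,1,1)$. Taking
$e_1=(0,1,0,0)$ and $e_2=(6,0,-1,0)$, we get
\begin{align*}
g&=(6y)^6+6y(1+x)^5+(1-y)^6-1\\
 &=15y(2x+y)+20y(3x^2-y^2)+(\text{terms of degree}\ge4).
\end{align*}
The form $g_2$ is nondegenerate and vanishes at $(1,-2)$, whereas
$g_3(1,-2)=40$. So $p$ is simple, and $X(\bQ)$ is dense by
Theorem~\ref{thm:curve}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U\subset\bP^{83}$ be the space of smooth sextic surfaces. The group
$\mathrm{PGL}_4$ acts on $U$ with finite stabilizers and admits a geometric
quotient \cite[Chapter~4, \S2]{GIT}. Since $\pi$ is the anticanonical map of $X$,
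this quotient is the moduli space of smooth sextic double solids. Its dimension is
$83-15=68$.

Let $I$ be the variety of pairs $(S,L)$, where $S\in U$ and $L\subset S$ is a
line. Containing a given line imposes $7$ independent linear conditions on a
sextic. Hence $I$ is open in a $\bP^{76}$-bundle over $\operatorname{Gr}(2,4)$.
It is nonempty by Example~\ref{exam:main}, and therefore irreducible of dimension
$80$. By adjunction, a line on a smooth sextic has self-intersection $-4$, so it
does not move. The proper map $I\to U$ is thus finite. Its image $Z$ is closed,
irreducible, $\mathrm{PGL}_4$-invariant, and of dimension $80$. In moduli, it has
dimension $80-15=65$, i.e., codimension $3$.

Let $I^\circ\subset I$ consist of the pairs for which $L$ contains a simple point.
It is the image of an open subset of the $\bP^1$-bundle $\{(S,L,p):p\in L\}$ over
$I$, hence is open, and we have just seen that it is nonempty. Removing from $Z$
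the image of $I\setminus I^\circ$, which is closed of dimension at most $79$,
leaves an invariant dense open subset $Z^\circ\subset Z$, defined over $\bQ$.

Finally, let $X$ be defined over $k$, with branch surface $S$ in $Z^\circ$. Then
$S$ contains a line over a finite extension of $k$, and every line in $S$ passes
through a simple point. By Theorem~\ref{thm:curve}(1), $X(k')$ is Zariski dense
for every field $k'\supseteq k$ over which such a line is defined.
\end{proof}

\begin{thebibliography}{MFK94}

\bibitem[ABR11]{ABR}
E.~Amerik, F.~Bogomolov, and M.~Rovinsky.
Remarks on endomorphisms and rational points.
{\em Compos. Math.}, 147:1819--1842, 2011.

\bibitem[BT99]{BT}
F.~Bogomolov and Yu.~Tschinkel.
On the density of rational points on elliptic fibrations.
{\em J. Reine Angew. Math.}, 511:87--93, 1999.
Numbering as in {\tt arXiv:math/9811043}.

\bibitem[CP07]{CP}
I.~Cheltsov and J.~Park.
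Two remarks on sextic double solids.
{\em J. Number Theory}, 122(1):1--12, 2007.

\bibitem[CT26]{CT}
I.~Cheltsov and Yu.~Tschinkel.
Potential density of rational points on sextic double solids, 2026.
{\tt arXiv:2610.07479}.

\bibitem[Dic20]{Dickson}
L.~E.~Dickson.
{\em History of the theory of numbers. Vol.~II: Diophantine analysis}.
Carnegie Institution of Washington, 1920.

\bibitem[FJ74]{FJ}
G.~Frey and M.~Jarden.
Approximation theory and the rank of abelian varieties over large algebraic fields.
{\em Proc. London Math. Soc. (3)}, 28:112--128, 1974.

\bibitem[HT00]{HT}
J.~Harris and Yu.~Tschinkel.
Rational points on quartics.
{\em Duke Math. J.}, 104(3):477--500, 2000.

\bibitem[MFK94]{GIT}
D.~Mumford, J.~Fogarty, and F.~Kirwan.
{\em Geometric invariant theory}.
Springer, third edition, 1994.

\bibitem[vL10]{vL}
R.~van Luijk.
Density of rational points on elliptic surfaces, 2010.
{\tt arXiv:1009.4306}.

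\end{thebibliography}

\end{document}
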